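\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z^3}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ead}{E_{\rm ad}}
\newcommand{\Ec}{E_{\rm cont}}
\newcommand{\Hat}{H_{\rm at}}
\newcommand{\Fat}{F_{\rm at}}
\newcommand{\Zat}{Z_{\rm at}}

\begin{document}
\title{Self-trapping and non-monotone effective mass\\ of the polaron with quadratic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

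\begin{abstract}
We study an electron on $\ZZ$ which is coupled quadratically, with strength $g$, to optical phonons of small frequency $\omega$. Kuklov and Gogolin--Ioselevich predicted that such an electron is trapped by the zero-point motion of the lattice. Monte Carlo simulations by Zhang, Kuklov, Prokof'ev and Svistunov indicate that it becomes lighter again when $g$ is increased further. We prove both statements. The adiabatic functional gives the ground state energy to leading order for all $g\ll\omega^{-2}$, and there is a sharp threshold at $g=\gamma_c\omega^{-3/5}$. Below it the ratio of effective to bare mass tends to $1$ as $\omega\to0$. At any fixed multiple larger than one of the threshold, the ratio is at least $c\,\omega^{-6/5}$. When $g$ is a large multiple of $\omega^{-4}$, it is only of order $\omega^{-1}$. Hence the effective mass is not monotone in $g$. The same holds for the quasiparticle weight.
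\end{abstract}

\section{Introduction}
The mathematical theory of polarons deals almost exclusively with couplings which are linear in the displacement of the ions. For soft transverse modes, as in quantum paraelectrics, the linear coupling is suppressed and the leading term is quadratic. The electron then stiffens the oscillators instead of displacing them, and self-trapping can only come from their zero-point energy. This mechanism was proposed more than thirty years ago \cite{ku,gi}. Recent simulations \cite{z1} found the trapped states, and also found that their mass can decrease with increasing coupling. Our aim is to derive these effects from the Hamiltonian.

We begin with the model. The hopping amplitude and the lattice spacing are equal to one. Each site $j\in\ZZ$ carries an oscillator with coordinate $q_j$. Let $\mu$ be the product measure under which the $q_j$ are centred Gaussians of variance $1/2$. The phonon space is $\cF=L^2(\mu)$, with inner product $(\cdot,\cdot)$ and vacuum $\Omega=1$. The number operators are defined by
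\[
(F,N_jF)=\tfrac12\int|\partial_{q_j}F|^2d\mu,\qquad N=\sum_jN_j .
\]
With respect to Lebesgue measure in $q_j$, $N_j$ becomes $\frac12(-\partial_{q_j}^2+q_j^2-1)$. For $\omega>0$ and $g\ge0$ the Hamiltonian is the form sum
\begin{equation}\label{H}
H=-\Delta+\omega N+\frac{\omega g}2\,q_x^2\qquad\text{on }\ \ell^2(\ZZ)\otimes\cF ,
\end{equation}
where $x$ is the position of the electron and $-\Delta\ge0$ is the lattice Laplacian. This is the model of \cite{ra,z1}.

Put $(\theta_yq)_j=q_{j+y}$ and $(U_yF)(q)=F(\theta_yq)$. On functions of the form $\ee^{iP\cdot x}F(\theta_xq)$ the operator $H$ acts as
\begin{equation}\label{HP}
H(P)=\sum_e\bigl(1-\ee^{iP\cdot e}U_e\bigr)+\omega N+\frac{\omega g}2\,q_0^2 ,
\end{equation}
where $e$ runs through the six unit vectors of $\ZZ$. Thus $H$ is the direct integral of the $H(P)$ over $P\in[-\pi,\pi]^3$. Let $E(P)=\inf\sigma(H(P))$ and $E=E(0)$. We will see that $H(0)$ has a unique normalized positive ground state $\Psi$ and that $E(P)$ is analytic near $0$. The ratio $M\in[1,\infty]$ of effective to bare mass and the quasiparticle weight $Z$ are defined by
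\begin{equation}\label{MZ}
E(P)-E=\frac{|P|^2}{M}+O(|P|^4),\qquad Z=(\Omega,\Psi)^2 .
\end{equation}

If the phonons are slow, each oscillator should respond only to the mean electron density at its site. This leads to the adiabatic energy \cite{ku,gi,z1}
\begin{equation}\label{Ead}
\Ead=\inf_{\|\psi\|=1}\Bigl\{(\psi,-\Delta\psi)+\sum_jW(\psi_j)\Bigr\},\qquad W(t)=\frac\omega2\Bigl(\sqrt{1+g|t|^2}-1\Bigr).
\end{equation}
Let $\Ec$ be the same infimum with $\ZZ$ replaced by $\RR^3$. By scaling,
\begin{equation}\label{Ec}
\Ec=\omega^{2/5}\cE(\gamma),\qquad\gamma=g\,\omega^{3/5},
\end{equation}
where
\[
\cE(\gamma)=\inf_{\|\varphi\|_2=1}\int_{\RR^3}\Bigl\{|\nabla\varphi|^2+\tfrac12\bigl(\sqrt{1+\gamma|\varphi|^2}-1\bigr)\Bigr\}.
\]
An infinitely extended electron has energy $\gamma/4$. We therefore define
\begin{equation}\label{gc}
\gamma_c=\sup\{\gamma:\ \cE(\gamma)=\gamma/4\}\in(0,\infty).
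\end{equation}
The numerical data of \cite{z1} correspond to $\gamma_c\approx26.4$.

Three regimes are expected. For $\gamma<\gamma_c$ the electron should be almost free. For $\gamma>\gamma_c$ it should live in a soliton, a region of radius about $\omega^{-1/5}$ in which the oscillators are squeezed. For very large $g$ only the oscillator at the site of the electron is squeezed. In this atomic limit the overlap of two Gaussians gives \cite{ra}
\begin{equation}\label{Zat}
M^{-1}\simeq Z\simeq\Zat=\frac{2\sqrt r}{1+r},\qquad r=\sqrt{1+g}.
\end{equation}
Since $1/\Zat$ grows only like $g^{1/4}$, the atomic polaron could be lighter than the soliton which precedes it. This is what was observed in \cite{z1} for $\omega=0.02$ and $\omega=0.005$.

Our results are as follows. We prove that $E/\Ec\to1$ as $\omega\to0$, in the whole range $g\ll\omega^{-2}$ (Theorem \ref{energy}). For the mass and the weight we obtain (Theorem \ref{main})
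\begin{equation}\label{summary}
\begin{array}{lll}
M=1+O(\omega^{1/10}),&Z=1-O(\omega^{1/10}),&\text{for fixed }\gamma<\gamma_c,\\[3pt]
M\ge c\,\omega^{-6/5},&Z\le\exp(-c\,\omega^{-3/5}),&\text{for fixed }\gamma>\gamma_c,\\[3pt]
M\simeq\frac12g^{1/4},&Z\simeq2g^{-1/4},&\text{for }g\gg\omega^{-4}.
\end{array}
\end{equation}
The third regime begins with $M$ of order $\omega^{-1}$, which is much smaller than $\omega^{-6/5}$. Hence neither $M$ nor $Z$ is monotone in $g$. We also show that two electrons bind already for $\gamma>2^{-2/5}\gamma_c$, however strong their on-site repulsion is.

The earlier work on \eqref{H} that we know of is variational, perturbative or numerical. Besides \cite{ku,gi,ra,z1} we mention the studies of bipolarons in \cite{hkv,z2}. For the linearly coupled Fr\"ohlich polaron, Lieb and Seiringer \cite{ls} proved that the mass diverges at strong coupling, and Brooks \cite{br} completed the proof of the Landau--Pekar formula. Bazaes, Mukherjee, Sellke and Varadhan \cite{bmsv} showed that in that model the mass is strictly increasing in the coupling.

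The closest rigorous results concern the Pauli--Fierz model at large ultraviolet cutoff. There the product states of Lieb and Loss \cite{ll,bh} lead to a functional like the large $\gamma$ limit of $\cE$. Futakuchi proved that this functional gives the leading energy \cite{fu1}, and that the mass grows faster than linearly in the cutoff \cite{fu2}. We use two devices from these papers. The first is a Hardy inequality for the field variables of a block. The second is a trial state built from an estimate of the electron position in terms of the field, combined with Agmon bounds. Here the vacuum energy is of leading order, which is the origin of the threshold, and both devices have to be set up accordingly. Our upper bounds on $M$ use analytic perturbation theory and the second order formula for the inverse mass, in the way Hiroshima and Spohn \cite{hs} do for the Pauli--Fierz model. The completion of the square in Appendix B is of the kind used by Lampart and Schmidt \cite{las}.

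Section 2 establishes the existence of $\Psi$ and a formula for $M$. Section 3 treats the energy. In Section 4 we state and prove the main theorem. Two technical lemmas are proved in the appendices.

\section{Ground state and localization}
For lattice points $|y|$ denotes the maximum norm, and $Q_L=\{y\in\ZZ:|y|\le L\}$. The positive constants $c$ and $C$ may change from line to line. They never depend on $\omega$.

Since $q_0^2\le2N+1$, the form domain of $H(P)$ is $D(N^{1/2})$. Replacing $F$ by $|F|$ shows that $E(P)\ge E$, so that $E=\inf\sigma(H)$.

An inequality between translation invariant forms on $\ell^2(\ZZ)\otimes\cF$ holds in almost every fibre. In all our applications $P$ enters only through the hopping term, which is bounded and norm continuous in $P$. The inequality then holds for $P=0$ as well. We refer to this step as \emph{passing to the fibre}.

\begin{lemma}\label{loc}
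Let $L\ge1$ be an integer and let $E_L$ be the infimum of $H$ over normalized states with $x\in Q_L$. With a universal constant $C$,
\begin{equation}\label{loc12}
E\ge E_L-\frac C{L^2},\qquad H(0)\ge E-\frac C{L^2}+\omega\sum_{|j|>2L}N_j .
\end{equation}
\end{lemma}
\begin{proof}
Choose a real function $\zeta$ supported in $Q_L$ with $\|\zeta\|=1$ and $(\zeta,-\Delta\zeta)\le CL^{-2}$. Put $\zeta_z(x)=\zeta(x-z)$. Then $\sum_z\zeta_z^2=1$, and the IMS formula gives
\[
H\ge\sum_z\zeta_zH\zeta_z-CL^{-2}.
\]
This proves the first inequality.

On states with $x\in z+Q_L$, write $H=H_z+\omega\sum_{j\notin z+Q_L}N_j$. The form $H_z$ does not act on the oscillators outside $z+Q_L$. It agrees with $H$ when they are in their vacuum, so $H_z\ge E$. Moreover $|j-x|>2L$ implies $j\notin z+Q_L$. We sum over $z$ and pass to the fibre.
\end{proof}

Let $e_1=(1,0,0)$ and $J=i(U_{-e_1}-U_{e_1})$.

\begin{lemma}\label{gs}
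$E$ is a simple isolated eigenvalue of $H(0)$ with a positive eigenvector $\Psi$. The function $E(P)$ is analytic near $0$, the expansion \eqref{MZ} holds, and
\begin{equation}\label{formula}
\frac1M=(\Psi,U_{e_1}\Psi)-\bigl(J\Psi,(H(0)-E)^{-1}J\Psi\bigr)\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
Take a convex combination of the second inequality in \eqref{loc12} and of $H(0)\ge\omega N$. For small $\delta>0$ and large $L$ this gives
\[
H(0)-E\ge\omega\sum_{|j|>2L}N_j+\delta\omega\sum_{|j|\le2L}N_j-\frac\omega2 .
\]
Below $\omega/2$ the right side has only finitely many eigenvalues. By the min-max principle $E$ is a discrete eigenvalue.

The semigroup of $\omega N+\frac{\omega g}2q_0^2$ improves positivity and the $U_e$ preserve it. By the Dyson series $\ee^{-tH(0)}$ improves positivity, so $E$ is simple and $\Psi>0$.

Since $H(P)-H(0)$ is bounded and entire in $P$, the function $E(P)$ is analytic near $0$ \cite[Section XII.2]{rs}. Cubic symmetry gives \eqref{MZ}. Finally,
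\[
H(pe_1)=H(0)+pJ+\tfrac12p^2(U_{e_1}+U_{-e_1})+O(p^3),
\]
and $(\Psi,J\Psi)=0$ because $\Psi$ is real. Second order perturbation theory yields the identity in \eqref{formula}. Its right side is at most $1$, and it is nonnegative because $E(P)\ge E$.
\end{proof}

\section{Ground state energy}
\subsection{The variational problems}
Let $\cE_\infty=\inf\{\|\nabla\varphi\|_2^2+\frac12\|\varphi\|_1:\ \|\varphi\|_2=1\}$.

\begin{lemma}\label{var}
Let $g>0$.
\begin{enumerate}
\item[(1)] $\cE$ is concave and $0<\gamma_c<\infty$. We have $\cE(\gamma)=\gamma/4$ on $[0,\gamma_c]$, and $\cE(\gamma)/\gamma$ is strictly decreasing on $[\gamma_c,\infty)$.
\item[(2)] $\gamma^{-2/7}\cE(\gamma)$ is nondecreasing and tends to $\cE_\infty$ as $\gamma\to\infty$.
\item[(3)] $E\le\Ead\le g\omega/4$ and $|\Ead^{-1}-\Ec^{-1}|\le1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\cE$ is an infimum of concave functions and $\cE(0)=0$. Spreading out $\varphi$ gives $\cE(\gamma)\le\gamma/4$. For $t\ge0$,
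\[
0\le\frac t4-\frac{\sqrt{1+t}-1}2\le t^{5/3}.
\]
Together with $\int|\varphi|^{10/3}\le C\|\nabla\varphi\|_2^2\|\varphi\|_2^{4/3}$, this gives $\cE(\gamma)=\gamma/4$ for small $\gamma$. A fixed trial function gives $\cE(\gamma)\le C(1+\sqrt\gamma)$, so $\gamma_c<\infty$. If $\cE(\gamma)/\gamma=\cE(\gamma')/\gamma'$ with $0<\gamma<\gamma'$, concavity forces $\cE$ to be linear on $[0,\gamma']$. Then $\gamma'\le\gamma_c$.

(2) Put $\sigma=\gamma^{-5/7}$. A dilation shows that
\[
\gamma^{-2/7}\cE(\gamma)=\inf_{\|\varphi\|_2=1}\int\Bigl\{|\nabla\varphi|^2+\tfrac12\bigl(\sqrt{\sigma^2+|\varphi|^2}-\sigma\bigr)\Bigr\}.
\]
This is nonincreasing in $\sigma$ and at most $\cE_\infty$. Write $|\varphi|=\varphi_++\varphi_-$ with $\varphi_-=\min(|\varphi|,\sigma)$. Then
\[
\sqrt{\sigma^2+|\varphi|^2}-\sigma\ge\max\bigl(\varphi_+,\varphi_-^2/(3\sigma)\bigr).
\]
An approximate minimizer therefore has $\|\varphi_+\|_2\ge1-C\sqrt\sigma$. Using $\varphi_+/\|\varphi_+\|_2$ as a trial function for $\cE_\infty$ proves the claim.

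(3) Let $\psi$ have finite support. Put oscillator $j$ into the ground state of $N_j+\frac g2|\psi_j|^2q_j^2$. The product of these states with $\psi$ has exactly the energy in \eqref{Ead}. Hence $E\le\Ead$. Spreading out $\psi$ gives $\Ead\le g\omega/4$.

Given a normalized $\varphi$ on $\RR^3$, let $\psi$ consist of its averages over unit cubes. Given a normalized $\psi$ on $\ZZ$, let $\varphi$ be its multilinear interpolation. Neither operation increases the kinetic energy. Since $W$ is convex, neither increases the potential energy. The squared norm decreases by at most $1/6$ times the original kinetic energy. For the averages this is the Poincar\'e inequality. For the interpolation it follows from the Fourier multiplier bound
\[
\prod_i\frac{2+\cos k_i}3\ge1-\frac13\sum_i(1-\cos k_i).
\]
As $W(st)\le s^2W(t)$ for $s\ge1$, normalizing the new function gives $\Ead^{-1}\ge\Ec^{-1}-1/6$ and $\Ec^{-1}\ge\Ead^{-1}-1/6$.
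\end{proof}

\subsection{Asymptotics}
Let $B\subset\ZZ$ be a cube with $n=\ell^3$ sites, $\ell\ge2$. For $\tau>0$ put
\begin{equation}\label{sB}
s_B(q)=\frac1n\sum_{j\in B}\min(q_j^2,\tau).
\end{equation}
We write $\|\psi\|_B^2$ and $\|\nabla\psi\|_B^2$ for the sums over the sites and over the bonds inside $B$.

\begin{lemma}\label{block}
As quadratic forms,
\begin{equation}\label{hardy}
\sum_{j\in B}N_j\ge\frac n2\Bigl(\frac{1-4/n}{4s_B}+s_B-1-\frac1{2\tau}\Bigr).
\end{equation}
For all $q$, all $\psi$ and all $\delta>0$,
\begin{equation}\label{aver}
\delta\|\nabla\psi\|_B^2+\frac{\omega g}2\sum_{x\in B}q_x^2|\psi_x|^2\ge\Bigl(\frac{\omega g}2s_B-\frac{(\ell\omega g\tau)^2}{16\delta}\Bigr)\|\psi\|_B^2 .
\end{equation}
\end{lemma}
The proof is given in Appendix A.

\begin{theorem}\label{energy}
Let $\omega\to0$ and let $g=g(\omega)>0$ satisfy $g\omega^2\to0$. Then
\[
\frac E{\Ead}\to1,\qquad\frac E{\omega^{2/5}\cE(g\omega^{3/5})}\to1 .
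\]
In particular $E\sim g\omega/4$ if $\gamma\le\gamma_c$, and $E\sim\cE_\infty(g\omega^2)^{2/7}$ if $\gamma\to\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{var}, $\Ec\le\cE_\infty(g\omega^2)^{2/7}\to0$. Hence $\Ead/\Ec\to1$, and only a lower bound on $E$ is needed.

Assume first that $\gamma\ge\gamma_c$. Put $\xi=(g\omega^2)^{-1/7}$ and $\sigma=\gamma^{-5/7}$. Then $\xi\to\infty$, $\sigma\le\gamma_c^{-5/7}$, and
\[
\omega\xi^3=\sigma\xi^{-2},\qquad\omega g\sigma=\xi^{-2},\qquad\Ead\ge c\,\xi^{-2}.
\]
Fix $\delta\in(0,1)$, $\ell\ge2$ and $\beta,\beta'\ge1$. Set $L=\lceil\beta\xi\rceil$, $\tau=\beta'\sigma$ and $\nu=1-4/n$. Cover $Q_L$ by disjoint cubes $B$ of side $\ell$. For large $\xi$ their union $\Lambda$ has at most $C\beta^3\xi^3$ sites.

Consider a state with $x\in Q_L$. Drop the $N_j$ with $j\notin\Lambda$ and apply \eqref{hardy} in each cube. The resulting form is diagonal in $q$. For fixed $q$ and a normalized electron function $\psi$, put $p_B=\|\psi\|_B^2/n$. By \eqref{aver} the value of the form is at least
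\[
(1-\delta)(\psi,-\Delta\psi)+\frac{\omega n}2\sum_B\Bigl(\frac\nu{4s_B}+(1+gp_B)s_B-1\Bigr)-\frac{\omega|\Lambda|}{4\tau}-\frac{(\ell\omega g\tau)^2}{16\delta}.
\]
The bracket in the sum is at least $\nu(\sqrt{1+gp_B}-1)-4/n$. By concavity of the square root,
\[
\frac{\omega n}2\bigl(\sqrt{1+gp_B}-1\bigr)\ge\sum_{j\in B}W(\psi_j).
\]
Together with Lemma \ref{loc} we obtain
\[
E\ge\min(1-\delta,\nu)\,\Ead-\frac C{\xi^2}\Bigl(\frac1{\beta^2}+\frac{\beta^3}{\ell^3}+\frac{\beta^3}{\beta'}+\frac{\ell^2\beta'^2}{\delta\xi^2}\Bigr).
\]
Let $\xi\to\infty$, then $\ell,\beta'\to\infty$, and finally $\beta\to\infty$ and $\delta\to0$. This gives $\liminf E/\Ead\ge1$.

For $\gamma<\gamma_c$ we use that $E$ is concave in $g$ and vanishes at $g=0$. Thus $E/g$ is at least its value at $\gamma=\gamma_c$, which is $(1-o(1))\omega/4$ by the first part.
\end{proof}

The sharp lower bound allows us to prove binding. Let $E_2$ be the bottom of the spectrum of
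\[
-\Delta_1-\Delta_2+U\one_{x_1=x_2}+\omega N+\frac{\omega g}2\bigl(q_{x_1}^2+q_{x_2}^2\bigr),\qquad0\le U\le\infty,
\]
on functions symmetric in $x_1,x_2$. These describe two electrons in the singlet state.

\begin{corollary}
Fix $\gamma>2^{-2/5}\gamma_c$. For small $\omega$ and all $U$ we have $E_2\le2E-c\,\omega^{2/5}$.
\end{corollary}
\begin{proof}
By a dilation and Lemma \ref{var} (1),
\[
\inf_{\|\varphi\|_2=1}\int\Bigl\{2|\nabla\varphi|^2+\tfrac12\bigl(\sqrt{1+2\gamma\varphi^2}-1\bigr)\Bigr\}=2^{3/5}\cE(2^{2/5}\gamma)<2\cE(\gamma).
\]
Choose a normalized real $\varphi\in C_c^\infty$ for which the integral $I$ is less than $2\cE(\gamma)$. Let $\psi$ be the normalized lattice function proportional to $\varphi(\omega^{1/5}j)$. Take the electron function $\psi_{x_1}\psi_{x_2}$, and put oscillator $j$ into the ground state of $N_j+g\psi_j^2q_j^2$. For $U=0$ the energy is $(I+o(1))\omega^{2/5}$.

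Now set the electron function to zero on $x_1=x_2$. This changes the squared norm and the energy by $O(\|\psi\|_\infty^2)=O(\omega^{3/5})$, and the new energy does not depend on $U$. Theorem \ref{energy} completes the proof.
\end{proof}

\section{Main theorem}
Recall that $\gamma=g\omega^{3/5}$, and that $\gamma_c$ and $\Zat$ are defined in \eqref{gc} and \eqref{Zat}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(1)] Fix $\gamma_1<\gamma_c$. For small $\omega$ and all $0\le\gamma\le\gamma_1$,
\[
1\le M\le1+C\omega^{1/10},\qquad Z\ge1-C\omega^{1/10}.
\]
\item[(2)] Fix $\gamma>\gamma_c$. For small $\omega$,
\[
M\ge c\,\omega^{-6/5},\qquad Z\le\exp(-c\,\omega^{-3/5}).
\]
\item[(3)] Put $\eta=\omega^{-1}(1+g)^{-1/4}$. There are universal constants $\eta_0,C>0$ such that for $\eta\le\eta_0$,
\[
|M\Zat-1|+|Z/\Zat-1|\le C\eta .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{nonmon}
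There is a constant $C_0$ such that, for small $\omega$, the couplings $g_1=2\gamma_c\omega^{-3/5}$ and $g_2=C_0\omega^{-4}>g_1$ satisfy
\[
M(g_1)\ge c\,\omega^{-1/5}M(g_2),\qquad Z(g_1)\le\exp(-c\,\omega^{-3/5})\,Z(g_2).
\]
Neither $M$ nor $Z$ is a monotone function of $g$.
\end{corollary}
\begin{proof}
For large $C_0$, part (3) gives $M(g_2)\le C/\omega$ and $Z(g_2)\ge c\,\omega$. Compare this with part (2), and note that $M=Z=1$ at $g=0$.
\end{proof}

For the rest of the paper we set $R=\omega^{-1/5}$. Then
\[
\omega g=\gamma R^{-2},\qquad\omega R^3=R^{-2}.
\]

\subsection{Upper bounds on the mass}
We start below the threshold. Let $1-\pi_j$ be the projection onto the functions which do not depend on $q_j$. Then $\cN=\sum_j\pi_j$ counts the excited sites. It commutes with $N$ and the $U_y$, it satisfies $\cN\le N$, and its kernel is spanned by $\Omega$. Put
\begin{gather*}
K=\sum_e(1-U_e),\qquad A=K+\omega\cN,\qquad\lambda=\frac{\omega g}4,\qquad\alpha=\sqrt2\,\lambda,\\
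h(t)=\sqrt2\,(t^2-\tfrac12),\qquad a_j^*=h(q_j)(1-\pi_j),\qquad T=\alpha A^{-1}a_0^* .
\end{gather*}
The operator $T$ is the first order dressing of the electron. Choose smooth real functions $f_1,f_2$ on $[0,\infty)$ with $f_1^2+f_2^2=1$, $f_1=1$ on $[0,1]$ and $f_1=0$ on $[2,\infty)$. For $\epsilon>0$ define
\[
F_i=f_i\Bigl(\frac{\cN}{\epsilon R^3}\Bigr)F,\qquad\tilde F=(1+T)F_1 .
\]

\begin{lemma}\label{dress}
Fix $\gamma_1<\gamma_c$. There is $\epsilon>0$ such that for small $\omega$, all $\gamma\le\gamma_1$ and all $F\in D(N^{1/2})$,
\begin{equation}\label{coer}
\|A^{1/2}\tilde F\|^2+\|A^{1/2}F_2\|^2+\omega(F,\cN F)\le C\bigl(F,(H(0)-E)F\bigr)+C\omega R^{-1/2}\|F\|^2 .
\end{equation}
Moreover
\begin{equation}\label{Tb}
\|TF_1\|^2\le\frac C{R^{3/2}}\bigl(F,(\cN+1)F\bigr),\qquad\|A^{1/4}TF_1\|^2\le\frac{C\log R}{R^4}\bigl(F,(\cN+1)F\bigr).
\end{equation}
\end{lemma}
The proof is given in Appendix B. The point of \eqref{coer} is that its error term is much smaller than $\omega$.

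\begin{proof}[Proof of Theorem \ref{main} (1)]
Taking $F=\Psi$ in \eqref{coer} gives
\begin{equation}\label{psib}
(\Psi,\cN\Psi)\le CR^{-1/2},\qquad\|A^{1/2}\tilde\Psi\|+\|A^{1/2}\Psi_2\|\le C\omega^{1/2}R^{-1/4}.
\end{equation}
Hence $Z\ge1-CR^{-1/2}$. Since $U_{e_1}\Omega=\Omega$, also $(\Psi,U_{e_1}\Psi)\ge2Z-1\ge1-CR^{-1/2}$.

It remains to bound the second term in \eqref{formula}. It is the supremum of $|(F,J\Psi)|^2$ over all $F\perp\Psi$ with $(F,(H(0)-E)F)=1$. By \eqref{coer}, $H(0)-E\ge c\,\omega$ on $\Omega^\perp$. By the min-max principle the same bound holds on $\Psi^\perp$. Hence $\|F\|^2\le C/\omega$, and \eqref{coer} gives
\begin{equation}\label{Fb}
\bigl(F,(\cN+1)F\bigr)\le C/\omega,\qquad\|A^{1/2}\tilde F\|+\|A^{1/2}F_2\|\le C .
\end{equation}
The operator $J$ commutes with $K$ and $\cN$, it annihilates $\Omega$, and $J^2\le4K$. Therefore
\[
|J|\le2A^{1/2},\qquad|J|\le2\omega^{-1/2}A .
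\]
We expand $(F,J\Psi)=(F_2,J\Psi_2)+(\tilde F-TF_1,J(\tilde\Psi-T\Psi_1))$. By \eqref{Tb}, \eqref{psib} and \eqref{Fb},
\begin{align*}
|(F_2,J\Psi_2)|+|(\tilde F,J\tilde\Psi)|&\le C\omega^{-1/2}\cdot\omega^{1/2}R^{-1/4},\\
|(\tilde F,JT\Psi_1)|&\le2\|A^{1/2}\tilde F\|\,\|T\Psi_1\|\le CR^{-3/4},\\
|(TF_1,J\tilde\Psi)|&\le2\|TF_1\|\,\|A^{1/2}\tilde\Psi\|\le CR^{-1},\\
|(TF_1,JT\Psi_1)|&\le2\|A^{1/4}TF_1\|\,\|A^{1/4}T\Psi_1\|\le CR^{-3/2}\log R .
\end{align*}
Thus $1/M\ge1-CR^{-1/2}$, and $R^{-1/2}=\omega^{1/10}$.
\end{proof}

In the atomic limit we treat the hopping as a perturbation. Its norm is not small, but it is small as a form relative to the other terms.

\begin{proof}[Proof of Theorem \ref{main} (3)]
Write $N_0+\frac g2q_0^2=\frac12(r-1)+r\hat N$, where $\hat N$ is the number operator of the stiffened oscillator. Then
\[
H(P)=6+\frac\omega2(r-1)+\Hat-\sum_e\ee^{iP\cdot e}U_e,\qquad\Hat=\omega r\hat N+\omega\sum_{j\ne0}N_j .
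\]
$\Hat$ has the simple eigenvalue $0$, and the rest of its spectrum lies in $[\omega,\infty)$. Let $\Fat$ be its positive normalized ground state. A Gaussian integral gives
\[
(\Omega,\Fat)^2=(\Fat,U_e\Fat)=\Zat\ge r^{-1/2}=\omega\eta .
\]

Put $v_j=1+rq_j^2$ and $S=1+\Hat/\omega$. We have $v_0\le2(1+\hat N)$. On the line, $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and $\int(1+rt^2)^{-1}dt=\pi r^{-1/2}$. Hence
\[
v_j^{-1}\le\pi r^{-1/2}(1+N_j).
\]
Also $v_j^{-1}\le1$. Since $v_0$ and $v_e$ act on different variables,
\[
\frac{v_0}{v_e}\le2\hat N+2\pi r^{-1/2}(1+N_e)\le2\pi\omega\eta\,S .
\]
Now $U_e(v_0/v_{-e})U_e^{-1}=v_e/v_0$. The Cauchy--Schwarz inequality therefore gives
\[
|(F,U_eF')|\le\bigl\|(v_0/v_e)^{1/2}F\bigr\|\,\bigl\|(v_0/v_{-e})^{1/2}F'\bigr\|\le2\pi\omega\eta\,\|S^{1/2}F\|\,\|S^{1/2}F'\| .
\]

So the hopping term has the form $\omega S^{1/2}V(P)S^{1/2}$, where $V(P)$ is analytic and $\|V(P)\|\le C\eta$ for $|{\rm Im}\,P_i|\le1$. On the circle $|z|=1/2$ we have
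\[
\bigl\|S^{1/2}(\Hat/\omega-z)^{-1}S^{1/2}\bigr\|\le4 .
\]
For small $\eta$ the Neumann series for the perturbed resolvent converges on this circle. The Riesz projection has rank one. It gives an eigenvalue which is analytic in $P$ and equals
\[
6+\frac\omega2(r-1)-2\Zat\sum_{i=1}^3\cos P_i+O(\omega\eta^2),
\]
uniformly in the strip. For real $P$ this eigenvalue is $E(P)$, because the perturbed form is at least $(1-C\eta)\Hat-C\omega\eta$. Cauchy's estimate gives $1/M=\Zat+O(\omega\eta^2)=\Zat(1+O(\eta))$.

The same series shows that $\|S^{1/2}(\Psi-\Fat)\|\le C\eta$. For every $F$,
\[
|(\Omega,F)|\le\|v_0^{-1/2}\Omega\|\,\|v_0^{1/2}F\|\le Cr^{-1/4}\|S^{1/2}F\| .
\]
Taking $F=\Psi-\Fat$ we get $\sqrt Z=\sqrt{\Zat}\,(1+O(\eta))$.
\end{proof}

\subsection{Lower bound on the mass}
Fix $\gamma>\gamma_c$ and let $\omega$ be small. We will show that in the ground state the electron is accompanied by a squeezed region of diameter about $R$, and that there is no other such region nearby. Its centre will serve as a slow coordinate.

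By Lemma \ref{var} there is $\delta>0$ with
\begin{equation}\label{margin}
E\le\frac\gamma{2R^2}\Bigl(\frac12-8\delta\Bigr).
\end{equation}
Choose $\tau$ such that $\int\min(q_0^2,\tau)\,d\mu\ge\frac12-\delta$. Choose $\kappa_0\in(0,1)$ with $\kappa_0^2\gamma\tau^2\le8\delta$, and put $\ell=\lfloor\kappa_0R\rfloor$. We measure the squeezing in the cube $B_y=y+\{0,\dots,\ell-1\}^3$ by
\[
D_y=\delta^{-1}\bigl(\tfrac12-s_{B_y}\bigr).
\]
From \eqref{sB} we read off
\begin{equation}\label{Dprop}
D_y\circ\theta_e=D_{y+e},\qquad|\partial_{q_j}D_y|\le\frac C{R^3}\one_{j\in B_y},\qquad|D_y-D_{y'}|\le\frac{C|y-y'|}R .
\end{equation}
Under $\mu$ the mean of $D_y$ is at most $1$. Hoeffding's inequality gives
\begin{equation}\label{hoef}
\mu(D_y\ge2)\le\exp(-2\delta^2\ell^3/\tau^2).
\end{equation}

Let $\rho=\kappa R^4$, where $\kappa\in(0,1]$ will be fixed below. For $k\ge4$ define the events
\[
G_1=\{D_y\ge6\text{ for some }|y|\le\ell\},\qquad G_2=\{D_y<2\text{ whenever }kR\le|y|\le3\rho\}.
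\]

\begin{lemma}\label{cost}
There are constants $k,c,C$, independent of $\kappa$, such that for small $\omega$
\begin{equation}\label{costineq}
H(0)-E\ge R^{-2}(c-C\one_{G_i}),\qquad i=1,2 .
\end{equation}
\end{lemma}
\begin{proof}
Partition $\ZZ$ into cubes $B_y$. Drop $\omega N$ from $H$ and apply \eqref{aver} in each cube, with the full kinetic energy. Let $B_{y(x)}$ be the cube which contains $x$. By the choice of $\kappa_0$,
\[
H\ge\frac\gamma{2R^2}\Bigl(\frac12-\delta D_{y(x)}-\delta\Bigr).
\]
If $\theta_xq\notin G_1$, the bracket is at least $\frac12-7\delta$. In any case it is at least $-\delta$. Using \eqref{margin} and passing to the fibre, we obtain the case $i=1$.

For $i=2$ we use Gross's logarithmic Sobolev inequality \cite{gr}. For a finite set $\Lambda$ and a normalized function $F$ of $(q_j)_{j\in\Lambda}$, it states that
\[
\int|F|^2\log|F|^2\,d\mu\le2\sum_{j\in\Lambda}(F,N_jF).
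\]
By the variational formula for the entropy, $V\le2\sum_{j\in\Lambda}N_j+\log\int\ee^Vd\mu$ for every bounded function $V$ of these variables.

By \eqref{hoef}, $\mu(G_2^c)\le\exp(-2c_1R^3)$ for large $R$, with $c_1>0$ independent of $k$ and $\kappa$. Let $L=\lfloor kR/4\rfloor$. The event $G_2^c$ depends only on finitely many $q_j$, all with $|j|>2L$. Taking $V=2c_1R^3\one_{G_2^c}$ gives
\[
\sum_{|j|>2L}N_j\ge c_1R^3\one_{G_2^c}-1 .
\]
By Lemma \ref{loc},
\[
H(0)-E\ge c_1R^{-2}\one_{G_2^c}-\omega-C(kR)^{-2}.
\]
A sufficiently large $k$ gives the claim.
\end{proof}

Let $\PP=\Psi^2\mu$ be the ground state measure. Define
\[
\cA_1=\{D_y>5\text{ for some }|y|\le\rho/2\},\qquad\cR=\max\{|y|:\ |y|\le3\rho/2,\ D_y>3\},
\]
where $\cR=0$ if there is no such $y$. We write $\chi(t)=\min(1,\max(t,0))$.

\begin{lemma}\label{agmon}
There are $\kappa,\epsilon>0$ such that for small $\omega$
\[
\PP(\cA_1^c)\le C\ee^{-\epsilon\rho/R},\qquad\int\ee^{2\epsilon\cR/R}\,d\PP\le C .
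\]
\end{lemma}
\begin{proof}
We use Agmon's method with the weights
\begin{align*}
\Phi_1&=\frac\epsilon R\,\min_y\Bigl\{|y|+\frac\rho2\,\chi(6-D_y)\Bigr\},\\
\Phi_2&=\frac\epsilon R\,\max_{|y|\le3\rho}\Bigl\{\min(|y|,3\rho-|y|)\,\chi(D_y-2)\Bigr\}.
\end{align*}
Only $|y|\le\rho/2$ matters in $\Phi_1$. Both weights are thus bounded Lipschitz functions of finitely many $q_j$. By \eqref{Dprop},
\[
|\Phi_i\circ\theta_e-\Phi_i|\le\frac\epsilon R,\qquad\omega|\nabla_q\Phi_i|^2\le C\omega\,\frac{\epsilon^2\rho^2}{R^2}\,\frac1{R^3}=\frac{C\kappa^2\epsilon^2}{R^2}.
\]
Fix $\kappa$ such that $C\kappa^2\le1$.

For $\phi=\ee^{\Phi_i}$ the eigenvalue equation gives the identity
\[
\bigl(\phi\Psi,(H(0)-E)\phi\Psi\bigr)=\frac12\sum_e\int(\phi\circ\theta_e-\phi)^2\,\Psi\,U_e\Psi\,d\mu+\frac\omega2\int|\nabla_q\phi|^2\,d\PP .
\]
For $\epsilon\le1$ we have $(\phi\circ\theta_e-\phi)^2\le2\epsilon^2R^{-2}\,\phi\cdot(\phi\circ\theta_e)$. The right side of the identity is therefore at most $7\epsilon^2R^{-2}\|\phi\Psi\|^2$.

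On $G_i$ we have $\Phi_i\le\epsilon k$. Hence \eqref{costineq} implies
\[
(c-7\epsilon^2)\|\phi\Psi\|^2\le C\ee^{2\epsilon k}.
\]
For small $\epsilon$ this bounds $\int\ee^{2\Phi_i}d\PP$. It remains to note that $\Phi_1=\epsilon\rho/(2R)$ on $\cA_1^c$, and that $\Phi_2\ge\epsilon\cR/R$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By \eqref{hoef} and Lemma \ref{agmon},
\[
\sqrt Z=\int\Psi\,d\mu\le\mu(\cA_1)^{1/2}+\PP(\cA_1^c)^{1/2}\le C\ee^{-cR^3}.
\]
This is the bound on $Z$.

Put $w_y=\chi(D_y-3)$. We define the centre of the squeezed region, seen from the electron, by
\[
Y=\frac{\sum_{|y|\le\rho}y\,w_y}{\max\bigl(1,\sum_{|y|\le\rho}w_y\bigr)} .
\]
It is a bounded Lipschitz function of finitely many $q_j$. Since $\Psi$ is real, the trial state $\ee^{iP\cdot Y}\Psi$ gives
\begin{equation}\label{trial}
E(P)-E\le\sum_e\int\bigl[1-\cos\bigl(P\cdot(e+Y\circ\theta_e-Y)\bigr)\bigr]\Psi\,U_e\Psi\,d\mu+\frac\omega2\int|\nabla_q(P\cdot Y)|^2\,d\PP .
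\end{equation}

Let $\cA=\cA_1\cap\{\cR\le\rho-2\}$. By Lemma \ref{agmon}, $\PP(\cA^c)\le C\ee^{-cR^3}$. Everywhere we have $|Y|\le\rho$ and $|\nabla_qY|^2\le C\rho^5$. By the Cauchy--Schwarz inequality, the contribution of $\cA^c$ to \eqref{trial} is at most
\[
C|P|^2\rho^5\,\PP(\cA^c)^{1/2}\le C|P|^2R^{-6}.
\]

On $\cA$, the last bound in \eqref{Dprop} shows that $w_y=1$ on a cube of side $cR$ inside $Q_\rho$. Hence $\sum_{|y|\le\rho}w_y\ge cR^3>1$. Also $w_y=0$ for $\rho-2<|y|\le\rho+1$. It follows that $Y\circ\theta_e=Y-e$, so the first integrand in \eqref{trial} vanishes on $\cA$.

Furthermore, almost everywhere on $\cA$,
\[
\partial_{q_j}Y=\Bigl(\sum_{|y|\le\rho}w_y\Bigr)^{-1}\sum_{|y|\le\cR}(y-Y)\,\partial_{q_j}w_y .
\]
We have $|Y|\le\cR$ and $\sum_y|\partial_{q_j}w_y|\le C$. Thus $|\partial_{q_j}Y|\le C\cR R^{-3}$, and this derivative vanishes for $|j|>\cR+\ell$. By Lemma \ref{agmon},
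\[
\int_\cA|\nabla_qY|^2\,d\PP\le\frac C{R^6}\int\cR^2(\cR+R)^3\,d\PP\le\frac CR .
\]
Since $\omega/R=R^{-6}=\omega^{6/5}$, we conclude that
\[
E(P)-E\le C\omega^{6/5}|P|^2
\]
for all $P$. This gives $M\ge c\,\omega^{-6/5}$.
\end{proof}

\begin{remark}\rm
We do not prove an upper bound on $M$ matching part (2), and we do not treat $\gamma=\gamma_c$. Corollary \ref{nonmon} shows that the mass drops by a large factor between $g_1$ and $g_2$. It does not locate the maximum of $M$ in this interval.
\end{remark}

\appendix
\section{Proof of Lemma \ref{block}}
With respect to Lebesgue measure on $\RR^B$,
\[
2\sum_{j\in B}N_j=-\Delta_q+|q|^2-n,\qquad|q|^2\ge ns_B .
\]
For a bounded Lipschitz vector field $X$, expanding $\|\nabla f+Xf\|^2\ge0$ gives $-\Delta_q\ge{\rm div}X-|X|^2$. Let $\bar q_j$ be $q_j$ truncated at $\pm\sqrt\tau$. For $\epsilon>0$ put $s=s_B+\epsilon$ and $X_j=\bar q_j/(2s)$. Then $|X|^2\le n/(4s)$.

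At most $ns_B/\tau$ of the coordinates satisfy $q_j^2\ge\tau$. Also $\sum_j\bar q_j\partial_{q_j}s\le2s_B$. Therefore
\[
{\rm div}X\ge\frac{n(1-s_B/\tau)}{2s}-\frac{s_B}{s^2}\ge\frac{n-2}{2s}-\frac n{2\tau}.
\]
It follows that
\[
-\Delta_q\ge\frac{n-4}{4s}-\frac n{2\tau}.
\]
Letting $\epsilon\downarrow0$ proves \eqref{hardy}.

For \eqref{aver} put $V_x=\frac{\omega g}2\min(q_x^2,\tau)$ and $v=\omega g\tau/2$. Denote averages over $B$ by a bar, so that $\bar V=\frac{\omega g}2s_B$. The Neumann gap of $B$ is at least $4/\ell^2$. Hence $\|\psi-\bar\psi\|_B\le\frac\ell2\|\nabla\psi\|_B$, and
\[
\Bigl|\sum_{x\in B}(V_x-\bar V)|\psi_x|^2\Bigr|=\Bigl|\sum_{x\in B}(V_x-\bar V)\bigl(|\psi_x|^2-|\bar\psi|^2\bigr)\Bigr|\le v\ell\,\|\nabla\psi\|_B\|\psi\|_B .
\]
The right side is at most $\delta\|\nabla\psi\|_B^2+\frac{v^2\ell^2}{4\delta}\|\psi\|_B^2$. \qed

\section{Proof of Lemma \ref{dress}}
Note that $\lambda,\alpha\le CR^{-2}$. Let $G_t(y)$ be the kernel of $(-\Delta+t)^{-1}$ on $\ZZ$. We use the standard bounds
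\begin{equation}\label{green}
0\le G_t(y)\le G_0(y)\le\frac C{1+|y|},\qquad G_0(0)-G_t(0)\le C\sqrt t,\qquad\|G_t\|_2^2\le\frac C{\sqrt t}.
\end{equation}
We also use the Hardy and Sobolev inequalities on $\ZZ$,
\[
(1+|x|)^{-2}\le C(-\Delta),\qquad\|\psi\|_6^2\le C(\psi,-\Delta\psi).
\]

\medskip\noindent{\bf (1)} \emph{Upper bound on $E$.}
The function $h$ is the normalized second Hermite polynomial, and $\frac{\omega g}2q_0^2=\lambda+\alpha h(q_0)$. On the span of the $h(q_y)$, the operator $K+\omega N$ acts as $-\Delta+2\omega$. For $\Phi=\Omega-\alpha\sum_yG_{2\omega}(y)h(q_y)$ we therefore find
\[
\bigl(\Phi,(H(0)-\lambda)\Phi\bigr)=-\alpha^2G_{2\omega}(0)+O(\alpha^3),\qquad\|\Phi\|^2=1+O(R^{-3/2}).
\]
By \eqref{green},
\begin{equation}\label{Eup}
E\le\lambda-\alpha^2G_0(0)+C\omega R^{-1/2}.
\end{equation}

\noindent{\bf (2)} \emph{Bounds on $T$.}
We work in the sector $\cN=n$. Let $p>0$, and let $k_p(y)$ be the kernel of $(-\Delta+\omega(n+1))^{-p}$. It is even and summable, and $|k_p(y)|\le k_p(0)$. Since $a_0^*$ raises $\cN$ by one,
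\[
a_0A^{-p}a_0^*=\sum_yk_p(y)\,a_0U_ya_0^* .
\]
We have $a_0a_0^*\le1$ and $a_y^*a_y\le\pi_y$. For $y\ne0$, $a_0U_ya_0^*=a_y^*U_ya_{-y}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{exch}
a_0A^{-p}a_0^*\le k_p(0)+\sum_y|k_p(y)|\pi_y\le(n+1)k_p(0).
\end{equation}
By Fourier transformation, $k_2(0)\le C(\omega(n+1))^{-1/2}$ and $k_{3/2}(0)\le C\log R$. This proves \eqref{Tb}, and it also gives
\begin{equation}\label{TNT}
T^*\cN T\le CR^{-3/2}(\cN+1)^{3/2}.
\end{equation}

For $p=1$ we need a better bound. Let $\Sigma\subset\ZZ$ have $n$ points and let $t>0$. The Sobolev and Hardy inequalities give, on $\ell^2(\ZZ)$,
\[
\one_\Sigma\le Cn^{2/3}(-\Delta),\qquad\sum_{y\in\Sigma}\frac1{1+|x-y|}\le t(-\Delta)+\frac{Cn^2}t .
\]
For the second bound we used $b\le t'b^2+1/(4t')$ with $t'=t/(Cn)$.

On $\ell^2(\ZZ)\otimes\cF$ the $\pi_y$ commute with each other and with $-\Delta$. We may therefore take for $\Sigma$ the set of excited sites and then pass to the fibre. Put $u=(\cN/R^3)^{1/2}$, and choose $t=uR^4$ when $n\ge1$. Then $R^{-4}n^2/t=u\omega n$ and $R^{-2}n^{2/3}=u^{4/3}$. With \eqref{green} and the first inequality in \eqref{exch}, we obtain in all sectors with $u\le1$
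\begin{equation}\label{key}
\lambda\pi_0+T^*AT\le\alpha^2G_0(0)+CuA .
\end{equation}
For $n=0$ this is immediate from \eqref{exch}.

\medskip\noindent{\bf (3)} \emph{Few excited sites.}
We have $h(q_0)=a_0+a_0^*+\pi_0h(q_0)\pi_0$ and $\alpha h\ge-\lambda$. Hence
\[
H(0)-\lambda\ge A+\alpha(a_0+a_0^*)-\lambda\pi_0=(1+T)^*A(1+T)-T^*AT-\lambda\pi_0 .
\]
Let $\epsilon\le1/3$ and $\epsilon R^3\ge1$. On $F_1$, $TF_1$ and $\tilde F$ we then have $u\le\sqrt{3\epsilon}\le1$. Write $I=(F_1,uAF_1)$. By \eqref{Eup} and \eqref{key},
\begin{equation}\label{low1}
\bigl(F_1,(H(0)-E)F_1\bigr)\ge\|A^{1/2}\tilde F\|^2-CI-C\omega R^{-1/2}\|F_1\|^2 .
\end{equation}
The constants $C$ in this step do not depend on $\epsilon$.

We insert $F_1=\tilde F-TF_1$ into $I$. Since $T$ raises $\cN$ by one, \eqref{key} gives
\[
I\le C\sqrt\epsilon\,\|A^{1/2}\tilde F\|^2+C\alpha^2R^{-3/2}\bigl(F_1,(\cN+1)^{1/2}F_1\bigr)+C\sqrt\epsilon\,I .
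\]
In the same way \eqref{TNT} and $\omega\cN\le A$ give
\[
\omega(F_1,\cN F_1)\le2\|A^{1/2}\tilde F\|^2+C\sqrt\epsilon\,\omega(F_1,\cN F_1)+C\omega R^{-3/2}\|F_1\|^2 .
\]
Note that $\alpha^2R^{-3/2}\le C\omega R^{-1/2}$. For small $\epsilon$ the last two inequalities imply
\begin{align*}
\omega(F_1,\cN F_1)&\le4\|A^{1/2}\tilde F\|^2+C\omega R^{-3/2}\|F_1\|^2,\\
I&\le C(\sqrt\epsilon+R^{-1/2})\|A^{1/2}\tilde F\|^2+C\omega R^{-1/2}\|F_1\|^2 .
\end{align*}
We now fix $\epsilon$ so small that, for large $R$, \eqref{low1} yields
\begin{equation}\label{low2}
\|A^{1/2}\tilde F\|^2+\omega(F_1,\cN F_1)\le C\bigl(F_1,(H(0)-E)F_1\bigr)+C\omega R^{-1/2}\|F_1\|^2 .
\end{equation}

\noindent{\bf (4)} \emph{Many excited sites.}
This is the only step which uses $\gamma_1<\gamma_c$. Choose $\delta>0$ with $\gamma_1/(1-\delta)\le\gamma_c$. Then
\[
H(0)=\delta(K+\omega N)+(1-\delta)H'(0),
\]
where $H'(0)$ has coupling $g/(1-\delta)$. Theorem \ref{energy} gives $(1-\delta)H'(0)\ge\lambda-o(R^{-2})$, uniformly in $\gamma\le\gamma_1$. Since $E\le\lambda$,
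\[
H(0)-E\ge\delta A-o(R^{-2}).
\]
On $F_2$ we have $A\ge\omega\cN\ge\epsilon R^{-2}$. Hence, for small $\omega$,
\begin{equation}\label{high}
\omega(F_2,\cN F_2)\le\|A^{1/2}F_2\|^2\le\frac2\delta\bigl(F_2,(H(0)-E)F_2\bigr).
\end{equation}

\noindent{\bf (5)} \emph{Conclusion.}
The only part of $H(0)$ which does not commute with $\cN$ is $\alpha(a_0+a_0^*)$. It has norm at most $2\alpha$ and changes $\cN$ by one. The IMS formula therefore gives
\[
\sum_{i=1,2}\bigl(F_i,(H(0)-E)F_i\bigr)\le\bigl(F,(H(0)-E)F\bigr)+\frac{C\alpha}{(\epsilon R^3)^2}\|F\|^2 .
\]
The last coefficient is $O(R^{-8})$, which is smaller than $\omega R^{-1/2}$. Adding \eqref{low2} and \eqref{high} proves \eqref{coer}. \qed

\end{document}
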